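\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\qed{\hfill \rule{.5em}{1em} \medskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\centerline{\Large{\bf K\"ahler Yamabe minimizers and the Bochner formula}}

\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that a K\"ahler Yamabe minimizer on a minimal ruled
surface ${\mathbb P}(E)\rightarrow\Sigma$ has parallel Ricci form and forces
$E$ to be quasi-stable. The proof integrates the Bochner formula for the
projection to $\Sigma$, and it applies to every K\"ahler metric of constant
scalar curvature.
\end{abstract}

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank two over a compact connected
Riemann surface $\Sigma$. The lines in the fibers of $E$ form a
{\it minimal ruled surface}
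\[
p: M={\mathbb P}(E)\rightarrow\Sigma .
\]
The bundle $E$ is {\it stable} if $2\deg L<\deg E$ for every holomorphic line
sub-bundle $L$. It is {\it quasi-stable}, or polystable, if it is stable or
the direct sum of two line bundles of equal degree. In that case $M$ is a flat
$SO(3)$ bundle of spheres, by the theorem of Narasimhan and Seshadri
\cite{ns}, and so carries locally product K\"ahler metrics of constant scalar
curvature $s$.

The converse was proved for $s=0$ by Burns and de Bartolomeis \cite{bdb} and
for $s<0$ by LeBrun \cite{leb}. For $s>0$, T{\o}nnesen-Friedman treated the
{\it Yamabe minimizers}, the metrics which minimize
$\int s\,d\mu/(\int d\mu)^{1/2}$ in their conformal class.

\begin{theorem}
{\bf (T{\o}nnesen-Friedman \cite{tf})}
A K\"ahler Yamabe minimizer of constant positive scalar curvature on
${\mathbb P}(E)\rightarrow\Sigma$ has parallel Ricci form and is locally a
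product. If such a metric exists, then $E$ is quasi-stable.
\label{old}
\end{theorem}

The proof in \cite{tf} uses Seiberg-Witten theory to find a second K\"ahler
metric in the conformal class, and a maximum principle to identify it with the
first. Apostolov and T{\o}nnesen-Friedman \cite{atf} later removed the Yamabe
hypothesis; see \cite{acgt} for higher rank. Their argument combines the Futaki
invariant, Fujiki's deformation to stable bundles \cite{fuj}, and the
uniqueness theorem for extremal K\"ahler metrics.

In this paper we prove Theorem \ref{old}, also without the Yamabe hypothesis,
from the single identity
\[
\int_M|\nabla dp|^2\,d\mu=2K\int_M(h-1)^2\,d\mu .
\]
Here $\Sigma$ has constant curvature $K$ and is scaled so that
$h=\frac12|dp|^2$ has mean value one. In positive genus $K\leq0$, so $dp$ is
parallel and the metric splits. In genus zero a dimension count shows that the
metric is homogeneous, so $h=1$ and the conclusion is the same. No gauge
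theory, deformation theory or uniqueness theorem is needed.

The closest earlier argument that we know is due to Sha
(\cite{sha}, Section 5). Adapting a method of Stern \cite{stern}, he integrates
the same Bochner formula for the ruling and expresses its Ricci term through
scalar curvatures, in order to bound the $2$-systole. He discards the curvature
term of the base. This loses nothing when $K=0$, and for an elliptic base our
identity amounts to the equality case of his inequality. The new point here is
that, if this term is kept, it combines with the Ricci term to give the
variance of $h$. An older use of a Bochner identity on fibered K\"ahler
manifolds is \cite{yang}.

\section{The Bochner Formula}

Let $g$ be a K\"ahler metric on $M$, with complex structure $J$, K\"ahler form
$\omega$, Ricci tensor $r$ and Ricci form $\rho$. Thus $d\mu=\omega^2/2$,
$[\rho]=2\pi c_1(M)$ and $\rho\wedge\omega=\frac s2\,d\mu$. We use the Bochner
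formula for harmonic maps in the following standard form.

\begin{theorem}
{\bf (Eells, Sampson \cite{es})}
Let $p$ be a holomorphic map from a compact K\"ahler manifold $M$ to a Riemann
surface with a conformal metric of Gauss curvature $K$. Then $p$ is harmonic
and, for a local orthonormal frame $\{e_i\}$,
\[
\int_M|\nabla dp|^2d\mu=\int_M\sum_{i,j}
\Big(K\,|p_*e_i\wedge p_*e_j|^2-r(e_i,e_j)\langle p_*e_i,p_*e_j\rangle\Big)d\mu .
\]
\label{boch}
\end{theorem}

For the ruling, put $V=\ker dp$ and $H=V^\perp$, and take $e_1,\,e_2=Je_1$ in
$H$ and $e_3,\,e_4=Je_3$ in $V$. The vectors $p_*e_1$ and $p_*e_2$ are
orthogonal, each of squared length $h=\frac12|dp|^2$. The formula therefore
reads
\begin{equation}
\int_M|\nabla dp|^2d\mu=2\int_M\big(Kh^2-h\,r(e_1,e_1)\big)\,d\mu .
\label{b}
\end{equation}

We also need two facts about the topology of $M$. First, $b_2(M)=2$ by the
Leray-Hirsch theorem. Second, if $T\subset p^*E$ is the tautological line
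bundle and $Q=p^*E/T$, then $V={\rm Hom}(T,Q)$, and so
\begin{equation}
c_1(V)^2=\big(c_1(Q)-c_1(T)\big)^2=p^*\big(c_1(E)^2-4c_2(E)\big)=0 .
\label{null}
\end{equation}

\begin{lemma}
Suppose that $s$ is constant. Give $\Sigma$ a conformal metric of constant
curvature, scale it so that $h$ has mean value one on $M$, and let $K$ be the
resulting curvature. Then
\[
\int_M|\nabla dp|^2\,d\mu=2K\int_M(h-1)^2\,d\mu .
\]
\label{key}
\end{lemma}

\noindent{\bf Proof:}
Let $\alpha$ be the pull-back of the area form of $\Sigma$, let
$\beta=\omega-\alpha$, and let $v=\int_Md\mu=\int_Mh\,d\mu$. Since
$\alpha=h\,e^1\wedge e^2$, we have
\[
\alpha\wedge\omega=h\,d\mu,\qquad
\alpha\wedge\rho=h\,r(e_3,e_3)\,d\mu=h\Big(\frac s2-r(e_1,e_1)\Big)d\mu .
\]
As $s$ is constant, $\int_M\frac s2h\,d\mu=\frac s2v=[\omega]\cdot[\rho]$.
Hence the Ricci term of (\ref{b}) is an intersection number:
\[
\int_Mh\,r(e_1,e_1)\,d\mu=[\omega]\cdot[\rho]-[\alpha]\cdot[\rho]
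=[\beta]\cdot[\rho].
\]
To evaluate it, note that $[\omega]^2=2v$, $[\alpha]\cdot[\omega]=v$ and
$[\alpha]^2=0$. It follows that
\[
[\beta]^2=0,\qquad[\alpha]\cdot[\beta]=v .
\]
So $[\alpha]$ and $[\beta]$ form a basis of $H^2(M,{\mathbb R})$, and every
class of square zero is a multiple of one of them. By (\ref{null}) this applies
to $c_1(V)$. On a fiber $V$ has degree two while $\alpha$ vanishes, so $c_1(V)$
is a multiple of $[\beta]$. Now $TM/V=p^*T\Sigma$ gives
$[\rho]=K[\alpha]+2\pi c_1(V)$, whence $[\beta]\cdot[\rho]=Kv$. The right hand
side of (\ref{b}) is therefore
\[
2K\Big(\int_Mh^2\,d\mu-v\Big)=2K\int_M(h-1)^2\,d\mu .
\]
\qed

\section{The Isometry Group}

Let $G$ be the identity component of the group of holomorphic isometries of
$g$, a compact Lie group. For a base of genus zero we need the following
classical lower bound on its dimension. We include the usual proof.

\begin{theorem}
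{\bf (Lichnerowicz \cite{lich}, Matsushima \cite{mat})}
On a compact K\"ahler manifold with constant scalar curvature and $b_1=0$, the
Lie algebra of $G$ spans the space ${\mathfrak h}$ of holomorphic vector fields
over ${\mathbb C}$. In particular $\dim G\geq\dim_{\mathbb C}{\mathfrak h}$.
\label{lm}
\end{theorem}

\noindent{\bf Proof:}
Subscripts on functions denote covariant derivatives in a unitary frame, and
repeated indices are summed. Since $H^{0,1}=0$, a holomorphic vector field is
the $(1,0)$-gradient of a complex function $f$, and $f_{\bar i\bar j}=0$. Put
$\Box u=u_{i\bar i}$ and $Pu=u_{\bar i\bar j j i}$. The Ricci identity and the
contracted Bianchi identity give
\[
Pu=\Box^2u+r_{j\bar i}\,u_{\bar j i}+\tfrac12 s_j\,u_{\bar j}.
\]
The last term vanishes, so $P$ is a real operator. Hence $Pu=0$ for
$u={\rm Re}\,f$ and for $u={\rm Im}\,f$. As
$\int uPu\,d\mu=\int|u_{\bar i\bar j}|^2d\mu$, the Hamiltonian field
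$J\nabla u$ is holomorphic in both cases, and therefore Killing.
\qed

\begin{definition}
As in \cite{tf}, we call a K\"ahler metric generalized K\"ahler-Einstein when
$\nabla\rho=0$.
\end{definition}

The next theorem contains Theorem \ref{old}.

\begin{theorem}
Let $g$ be a K\"ahler metric of constant scalar curvature on a minimal ruled
surface $M={\mathbb P}(E)\rightarrow\Sigma$. Then $g$ is generalized
K\"ahler-Einstein and locally a product, and $E$ is quasi-stable.
\end{theorem}

\noindent{\bf Proof:}
We begin by showing that $\nabla dp=0$ for a suitable metric on $\Sigma$ as in
Lemma \ref{key}.

Suppose that $\Sigma={\mathbb CP}_1$, so that $b_1(M)=0$ and
$E={\cal O}(k)\oplus{\cal O}(l)$ by Grothendieck's splitting theorem. The
action of $SL(2,{\mathbb C})$ on $\Sigma$ lifts to $E$, giving three
holomorphic vector fields on $M$ with independent projections to $\Sigma$. The
trace-free endomorphisms of $E$, which are the sections of
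${\cal O}\oplus{\cal O}(k-l)\oplus{\cal O}(l-k)$, give at least three
independent vertical ones. By Theorem \ref{lm}, $\dim G\geq6$.

Each $\phi\in G$ is homotopic to the identity. On a fiber, $p\circ\phi$ is thus
a holomorphic map of degree zero, hence constant. So $G$ acts on $\Sigma$ and
preserves $H\oplus V$, and its isotropy groups on $M$ embed in
$U(1)\times U(1)$. Every orbit then has dimension at least $6-2=4$, so $G$ is
transitive on $M$. Choose a $G$-invariant conformal metric on $\Sigma$ by
averaging. Its curvature and the function $h$ are $G$-invariant, hence
constant. After scaling $h=1$, and Lemma \ref{key} gives $\nabla dp=0$.

If instead $\Sigma$ has positive genus, it has a conformal metric of constant
curvature $K\leq0$, and Lemma \ref{key} gives $\nabla dp=0$ at once.

In either case $h=1$, and $V=\ker dp$ and $H=V^\perp$ are parallel. So $g$ is
locally a K\"ahler product of two surfaces, tangent to $H$ and $V$, with area
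forms $\alpha$ and $\beta$. The first is mapped isometrically into $\Sigma$ by
$p$ and has curvature $K$. The second therefore has constant curvature
$K'=\frac s2-K$, which is positive by the Gauss-Bonnet theorem on a fiber. Thus
\[
\rho=K\alpha+K'\beta
\]
is parallel. The fibers are compact, so transport along $H$ identifies the
preimage of any disc $D\subset\Sigma$ with the K\"ahler product of $D$ and a
round sphere. These trivializations differ by locally constant rotations.

Finally, let $L\subset E$ be a holomorphic line sub-bundle and let $S\subset M$
be the corresponding section. We have $V|_S={\rm Hom}(L,E/L)$, and the
curvature form $K'\beta$ of $V$ represents $2\pi c_1(V)$. Hence
\[
\deg E-2\deg L=\frac{K'}{2\pi}\int_S\beta\;\geq\;0,
\]
with equality only if $S$ is everywhere tangent to $H$. If equality never
occurs, $E$ is stable. If it occurs for $L$, then $S$ is constant in the above
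trivializations. So is its fiberwise antipode, which is therefore a holomorphic
section disjoint from $S$. This gives $E=L\oplus L'$ with
$\deg L'=\deg E-\deg L=\deg L$. In both cases $E$ is quasi-stable.
\qed

\end{document}
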